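\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\tp}{\widetilde\psi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Integrable exchange processes]
{Classification of integrable multispecies exchange processes\\ with general capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integrable processes in which neighboring sites of capacity $l$ exchange particles of $n+1$ species, one pair at a time. The rates are arbitrary, except that a larger species can always pass a smaller one to the right. Integrability means the existence of infinitely many local conserved charges; no $R$-matrix or Bethe ansatz is assumed. For $l=1$, a single nontrivial charge forces the process to be the multispecies ASEP or Cantini's TASEP. For $2\le l<\infty$, no process is integrable. For one kind of particle and $l=\infty$, the only ones are the $t$-boson process, the constant rate zero range process and independent walkers.
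\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An exchange process is a Markov process on a one-dimensional lattice in which two neighboring sites trade one particle at a time, at a rate depending on the contents of both sites. Examples are the asymmetric simple exclusion process (ASEP) and its multispecies versions, the ABC model \cite{EKKM98}, the Arndt--Heinzel--Rittenberg (AHR) model \cite{AHR98}, the misanthrope processes \cite{CT85} and ASEP$(q,j)$ \cite{CGRS16}. A few of them are integrable. The others are usually called non-integrable, which has mostly meant that a particular method of solution fails.

Ayyer and Kuniba \cite{AK26} constructed an integrable process with species $0,1,\ldots,n$ and $l$ particles on each site, for all $n$ and $l$. Its transitions are long-range cascades. For $l=1$, the underlying commuting family also contains an exchange process, the multispecies ASEP. One may ask whether an integrable exchange process exists for higher capacity, and more generally which rates lead to integrability at all.

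In this paper we answer these questions. The rates are arbitrary apart from the positivity condition \eqref{pos}, which for $l=1$ amounts to irreducibility. We study \emph{local charges}, that is, translation invariant sums of finite range operators that conserve each species and commute with the generator. Combinations of the generator and the particle numbers are called trivial.

Our first main result concerns $l=1$, where $ab\to ba$ occurs at rate $w_{ab}$. If there is one nontrivial local charge, of any range, then after relabeling the species
\begin{equation}\label{intro1}
(w_{ab},w_{ba})=(p,q)\quad\text{for all }a>b,
\qquad\text{or}\qquad
(w_{ab},w_{ba})=(\tau_a+\nu_b,0)\quad\text{for all }a>b .
\end{equation}
These are the multispecies ASEP and the totally asymmetric process (TASEP) of Cantini \cite{C08,C16}.

Our second main result concerns $n=1$ and $2\le l\le\infty$. If there is one nontrivial local charge, then $l=\infty$, and a particle leaves a site holding $m$ particles to the right and to the left at rates
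\begin{equation}\label{intro2}
p\,[m]_t\quad\text{and}\quad q\,[m]_t,
\qquad [m]_t=1+t+\cdots+t^{m-1},\qquad q\,t\,(1-t)=0 .
\end{equation}
Our third main result follows from the second: for $2\le l<\infty$ and any $n$, no exchange process is integrable. Thus the transitions of an integrable model on the state space of \cite{AK26} with $l\ge2$ cannot be reduced to single exchanges satisfying \eqref{pos}. The three results are collected in Theorem~\ref{th:main}.

The models \eqref{intro1} and \eqref{intro2} are known; what is new is that there are no others. Earlier classifications of stochastic models start from a form of the solution. Cantini \cite[Sec.~3]{C16} obtained the two families \eqref{intro1} by solving the Yang--Baxter equation for $R$-matrices of a prescribed shape. Popkov, Fouladvand and Sch\"utz \cite{PFS02} and Lobaskin, Evans and Mallick \cite{LEM23} studied when the nested Bethe ansatz applies for $n=2$, $l=1$. Povolotsky \cite{Po13} found the Bethe solvable totally asymmetric chipping models with factorized stationary states, and \cite{CFR13} classifies a family of Bethe solvable three-state Hamiltonians. None of these results excludes conserved charges in the remaining models.

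Proofs of the absence of local charges began with Shiraishi \cite{S19} and proceed by comparing coefficients in an operator basis. See \cite{H25,SY25,SW26} for general criteria and for spin chains. In particular, the isotropic chains of \cite{SY25} include symmetric partial exclusion. For non-Hermitian chains the presence of charges need not be an all-or-nothing matter \cite{SS26}, so all ranges have to be treated.

We use scattering instead. The key fact is that a local charge is determined by its action on one particle (Lemma~\ref{le:det}). The principle that higher charges force factorized scattering is due to Kulish, Shankar--Witten and Parke \cite{K76,SW78,Pa80}; we prove the two lattice versions that we need. Simultaneous exchanges of several particles, rates violating \eqref{pos}, and the case $n\ge2$, $l=\infty$ are not treated.

The paper is organized as follows. In Section~\ref{sec:model}, we define the processes and state the classification. In Section~\ref{sec:disp}, we attach dispersions to a charge. In Section~\ref{sec:one}, we treat $l=1$. In Section~\ref{sec:gen}, we treat $l\ge2$. Appendix~\ref{app} recalls the charges of the models \eqref{intro1} and \eqref{intro2}.

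\section{$n$-species exchange process with capacity $l$}\label{sec:model}

\subsection{Definition}

As in \cite{AK26}, a local state is an array $\bs=(\sigma_0,\ldots,\sigma_n)\in(\Z_{\ge0})^{n+1}$ with sum $l$, where $\sigma_a$ counts the particles of species $a$. For $n=1$ we also allow $l=\infty$, which means that $\sigma_0=\infty$ and $\sigma_1$ is arbitrary. For $a\ne b$ with $\sigma_a,\sigma'_b\ge1$, two neighboring sites perform the transition
\[
(\bs,\bs')\longrightarrow(\bs-{\bf e}_a+{\bf e}_b,\ \bs'+{\bf e}_a-{\bf e}_b)
\]
at a rate $w_{ab}(\bs,\bs')\ge0$. For $l=1$ we simply write $w_{ab}$. Throughout we assume
\begin{equation}\label{pos}
w_{ab}(\bs,\bs')>0\qquad\text{whenever }a>b\text{ and }\sigma_a,\sigma'_b\ge1 .
\end{equation}
This condition is preserved by restriction to a subset of the species. It is also preserved by the \emph{reflection}, which reverses both the lattice and the order of the species.

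Let $H(\eta,\eta')$ be the rate from a configuration $\eta$ to $\eta'\neq\eta$, and let $-H(\eta,\eta)$ be the total rate out of $\eta$. The matrix $H$ acts on functions from the left and on linear combinations of configurations from the right.

\begin{remark}
For $l=1$, a process is irreducible in every sector of every ring if and only if \eqref{pos} holds for some labeling. Indeed, if $w_{a_1a_2}=w_{a_2a_3}=\cdots=w_{a_ka_1}=0$, the configuration with period $a_1\cdots a_k$ is frozen. If there is no such cycle, the species can be ordered so that $w_{ab}=0$ implies $a<b$. All moves of the multispecies TASEP, which is irreducible, are then available.
\end{remark}

\subsection{Local charges}

Take a matrix acting on finitely many consecutive sites and conserving the number of particles of each species. Let $Q$ be the sum of its translates. We call $Q$ a \emph{local charge}, and the matrix its \emph{density}, if $[H,Q]=0$ on all sufficiently long rings. Two charges are identified if they agree on all sufficiently long rings. A charge is \emph{trivial} if it is a linear combination of $H$, the particle numbers $N_1,\ldots,N_n$ and the length of the ring. The process is \emph{integrable} if its local charges span an infinite dimensional space.

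\begin{theorem}\label{th:main}
An exchange process satisfying \eqref{pos} is integrable if and only if, after relabeling the species, it is one of the following.
\begin{itemize}
\item[(I)] $l=1$, and $w_{ab}=p>0$, $w_{ba}=q\ge0$ for all $a>b$.
\item[(II)] $l=1$, and $w_{ab}=\tau_a+\nu_b>0$, $w_{ba}=0$ for all $a>b$.
\item[(III)] $n=1$, $l=\infty$, and the rates are \eqref{intro2} with $p>0$, $q\ge0$, $t>-1$.
\end{itemize}
For every other process with $l=1$ or $n=1$, all local charges are trivial. For $n\ge2$ and $2\le l<\infty$, the local charges modulo the trivial ones form a space of dimension at most $n-1$, and none of them moves a single particle in a background of species $0$ by more than one site.
\end{theorem}

\begin{corollary}
Let $l<\infty$ and let $h$ be the generator on one bond. If $\check R(u)=1+uh+u^2h'+\cdots$ generates a commuting family of transfer matrices, then the process is of type {\rm(I)} or {\rm(II)}.
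\end{corollary}

\begin{proof}
The second logarithmic derivative of the transfer matrix at $u=0$ is $\sum_j(\pm[h_j,h_{j+1}]+2h'_j-h_j^2)$. Its species-conserving component commutes with $H$. By \eqref{pos}, it moves a single particle in a background of species $0$ by two sites with nonzero coefficient.
\end{proof}

\begin{example}
The following have no nontrivial local charge: the ABC model with asymmetry in $(0,1)$; the AHR model when the two kinds of particles can exchange in both directions; $K$-exclusion for $K\ge2$; ASEP$(q,j)$ for $j\ge1$; the inclusion process; and every zero range process with positive rightward rates other than \eqref{intro2}.
\end{example}

The integrability of (I)--(III) is recalled in Appendix~\ref{app}. Sections~\ref{sec:disp}--\ref{sec:gen} prove the remaining assertions.

\section{Dispersions of a local charge}\label{sec:disp}

\subsection{Passage to the infinite line}

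Let $Q$ be a local charge. Subtracting a trivial charge, we may assume that its density vanishes on every window filled with a single species. Then $H$ and $Q$ act on the configurations of $\Z$ that are filled with species $a$ far to the left and with species $b$ far to the right. Each row and column has finitely many nonzero entries.

Closing such a configuration into a long ring creates one additional, distant domain wall. The commutator $[H,Q]$ is a sum of local terms, and it vanishes on the ring. Hence
\begin{equation}\label{comm}
[H,Q]=\varkappa_{ab}\,\mathrm{Id}\quad\text{on }\Z,
\end{equation}
where $-\varkappa_{ab}$ is the diagonal contribution of the additional wall. In particular $\varkappa_{aa}=0$.

Except in Lemma~\ref{le:wall}, both ends are filled with the same species $c$. We call it the \emph{vacuum}, and reserve the word particle for the other species. For one particle of species $a$ at position $x$ we have
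\[
Hz^x=\varepsilon_{a|c}(z)\,z^x,\qquad Qz^x=\lambda_{a|c}(z)\,z^x .
\]
The Laurent polynomial $\lambda_{a|c}$ is the \emph{dispersion} of $Q$. Adding a multiple of $N_a$ to $Q$ shifts it by a constant. We say that $Q$ is \emph{active} on $(a|c)$ if $\lambda_{a|c}$ is not a linear combination of $1$ and $\varepsilon_{a|c}$.

\subsection{Absence of trapped states}

Let the vacuum be the smallest species present. By reflection, the two lemmas below also hold when it is the largest. Fix a collection of $N$ particles. For $Z\in\C^\times$, let $\FF_Z$ be the space of functions that are multiplied by $Z$ when all particles are moved one step to the right.

The \emph{diameter} of a configuration with positions $x_1\le\cdots\le x_N$ is $x_N-x_1$. The diameter of a function is the supremum of the diameters in its support. Let $\FF_Z^0\subset\FF_Z$ consist of the functions of finite diameter. Those of diameter at most a given number form a finite dimensional space.

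\begin{lemma}\label{le:trap}
Let $N\ge2$, $Z\notin(-\infty,0]$ and $E\in\C$. If $0\ne\varphi\in\FF_Z^0$ has diameter $d$, then $(H-E)\varphi$ has diameter $d+1$.
\end{lemma}

\begin{proof}
The diameter is clearly at most $d+1$. Among the configurations of diameter $d$ in the support of $\varphi$, choose $\eta$ with the largest value of $\sum_i(x_i-x_1)$. Move one of its leftmost particles one step to the left. The result $\eta^-$ has diameter $d+1$.

At most two transitions from $\eta^-$ lower the diameter. The leftmost particle may jump back, giving $\eta$, at a rate $r>0$. The rightmost particle, if it is alone on its site, may jump to the left at a rate $r'\ge0$, giving a configuration $\eta'$. The value of $\sum_i(x_i-x_1)$ for $\eta'$ exceeds that for $\eta$ by $N-2$.

If $N\ge3$, it follows that $\varphi(\eta')=0$, so $(H-E)\varphi(\eta^-)=r\varphi(\eta)\neq0$. If $N=2$, then $\eta'$ is a translate of $\eta$, and $(H-E)\varphi(\eta^-)=(r+r'/Z)\varphi(\eta)\ne0$.
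\end{proof}

\begin{lemma}\label{le:det}
If $\lambda_{a|0}=0$ for all $a\ge1$, then $Q=0$. Hence $Q$ is trivial if and only if there is $\mu\in\C$ such that $\lambda_{a|0}-\mu\,\varepsilon_{a|0}$ is constant for every $a\geq1$.
\end{lemma}

\begin{proof}
Suppose that $Q$ vanishes on fewer than $N$ particles, where $N\ge2$. A configuration of $N$ particles with large diameter splits into two distant groups, on which $Q$ acts additively. Thus $Q\FF_Z$ is a finite dimensional subspace of $\FF^0_Z$. It is invariant under $H$, so it is zero for $Z\notin(-\infty,0]$ by Lemma~\ref{le:trap}. Varying $Z$, we see that $Q$ vanishes on $N$ particles.

By induction $Q$ vanishes on all finite configurations. Its off-diagonal entries on a long ring are determined locally, so they vanish. For a diagonal entry, repeat the ring configuration $M$ times inside the vacuum. The diagonal entry on $\Z$ is $M$ times that on the ring, up to $O(1)$. So the latter vanishes too.
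\end{proof}

\section{Capacity one}\label{sec:one}

In this section $l=1$ and $Q$ is a nontrivial local charge. We assume $n\ge2$, since every process with $n=1$ is of type (I).

\subsection{Two-body kinematics}

\begin{lemma}\label{le:two}
Let $a\neq b$ and $c<a,b$.
\begin{itemize}
\item[(i)] If $w_{ac}w_{ca}\ne w_{bc}w_{cb}$, then $\lambda_{a|c}-\mu\,\varepsilon_{a|c}$ and $\lambda_{b|c}-\mu\,\varepsilon_{b|c}$ are constant for some common $\mu$.
\item[(ii)] If $w_{ac}w_{ca}=w_{bc}w_{cb}$, then $\lambda_{a|c}(y/w_{ac})-\lambda_{b|c}(y/w_{bc})$ is independent of $y$, and the same is true for $\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $p_a=w_{ac}>0$, $q_a=w_{ca}$, and similarly for $b$. Put $P=z_1z_2$ and
\[
E(z)=\varepsilon_{a|c}(z_1)+\varepsilon_{b|c}(z_2),\qquad
\Lambda(z)=\lambda_{a|c}(z_1)+\lambda_{b|c}(z_2).
\]
The other pair $z'=(z'_1,z'_2)$ with the same $P$ and $E$ is given by
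\begin{equation}\label{refl}
z_1z'_1=P\,\frac{p_bP+q_a}{p_aP+q_b}.
\end{equation}

Consider two particles $a,b$ at $x_a,x_b$. A \emph{wave of type $z$} is a function $\psi$ equal to $Az_1^{x_a}z_2^{x_b}$ for $x_a<x_b$ and to $Bz_1^{x_a}z_2^{x_b}$ for $x_a>x_b$. Then $(H-E)\psi$ vanishes unless the particles are adjacent. Its values at $(x_a,x_b)=(0,1)$ and $(1,0)$ are
\[
w_{ab}z_1B-(p_aP+q_b-U_{ab}z_2)A,\qquad
w_{ba}z_2A-(p_bP+q_a-U_{ba}z_1)B,
\]
where $U_{ab}=p_a+q_b-w_{ab}$. The determinant of this linear map of $(A,B)$ has the term $p_ap_bz_1^2z_2^2$. So the map is invertible for generic $z$, and also for $z'$.

We can therefore choose waves $\psi\neq0$ and $\psi'$ of types $z$ and $z'$ with $(H-E)(\psi+\psi')=0$. Applying $Q-\Lambda(z')$ gives
\[
(H-E)\bigl((\Lambda(z)-\Lambda(z'))\psi+\varphi\bigr)=0\quad\text{for some }\varphi\in\FF_P^0 .
\]
Thus $(H-E)\varphi$ has diameter at most $1$. Since no configuration has diameter $0$, Lemma~\ref{le:trap} gives $\varphi=0$. As $(H-E)\psi\ne0$, we conclude that $\Lambda(z)=\Lambda(z')$.

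Write $\lambda_{a|c}=\sum_k\alpha_kz^k$ and $\lambda_{b|c}=\sum_k\beta_kz^k$. At fixed $P$, the invariance of $\Lambda$ under \eqref{refl} reads
\begin{equation}\label{kin}
(\beta_kP^k+\alpha_{-k})(p_aP+q_b)^k=(\alpha_kP^k+\beta_{-k})(p_bP+q_a)^k\qquad(k\ge1).
\end{equation}
In case (i) the two linear polynomials are coprime. Hence, for some constants $\mu_k$,
\[
\alpha_kP^k+\beta_{-k}=\mu_k(p_aP+q_b)^k,\qquad \beta_kP^k+\alpha_{-k}=\mu_k(p_bP+q_a)^k .
\]
One of $q_a,q_b$ is nonzero, so $\mu_k=0$ for $k\ge2$. This proves (i) with $\mu=\mu_1$. In case (ii) the linear polynomials are proportional, and \eqref{kin} gives $\alpha_kp_a^{-k}=\beta_kp_b^{-k}$ for all $k\ne0$.
\end{proof}

If $Q$ were inactive on one pair $(a|0)$, Lemmas~\ref{le:two} and~\ref{le:det} would make it trivial. So $Q$ is active on every $(a|0)$, and $w_{a0}w_{0a}$ does not depend on $a$.

The restriction of $Q$ to the species $\{0,b\}$ is then nontrivial. By the reflected Lemma~\ref{le:det}, it is active on $(0|b)$. Now apply the reflected Lemma~\ref{le:two} to the vacuum $b$ and the particles $0$ and $a$, where $0<a<b$. We obtain a constant $\kappa\ge0$ such that
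\begin{equation}\label{kappa}
w_{ab}w_{ba}=\kappa\qquad\text{for all }a\ne b .
\end{equation}

\subsection{The totally asymmetric case}

Suppose $\kappa=0$, so that $w_{ab}=0$ for $a<b$. For $c>a$ we have $\varepsilon_{c|a}(z)=w_{ca}(z-1)$. Express the dispersion through the energy by
\[
G_{ca}(E)=\lambda_{c|a}(1+E/w_{ca}).
\]
We compare different vacua by sending a particle through a domain wall.

\begin{lemma}\label{le:wall}
$G_{ca}=G_{cb}$ for $a<b<c$.
\end{lemma}

\begin{proof}
Let $\Omega=\cdots aabb\cdots$, so that $\Omega H=0$. By \eqref{comm}, $\Omega QH=-\varkappa_{ab}\Omega$. The rows of $H$ sum to zero, so $\varkappa_{ab}=0$.

Each transition lowers the number of pairs in which $b$ is to the left of $a$, and every configuration with such a pair has a nonzero exit rate. Considering a term of $\Omega Q$ with the largest number of such pairs, we deduce from $\Omega QH=0$ that $\Omega Q=\theta\,\Omega$ for a scalar $\theta$.

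Let $\eta_x$ be obtained from $\Omega$ by inserting $c$ at site $x$ and shifting the letters at sites $\ge x$ to the right. Then
\[
\eta_xH=w(x)(\eta_{x+1}-\eta_x),
\]
where $w(x)=w_{ca}$ to the left of the wall and $w(x)=w_{cb}$ to the right. For $x\ll0$, the charge acts on $\eta_x$ as $\theta$ plus its one-particle action in the vacuum $a$. For $x\gg0$ the same holds with the vacuum $b$. Since $\eta_{x+1}=\eta_x(1+H/w(x))$, induction on $x$ shows that the span of the $\eta_x$ is invariant under $Q$.

For generic $E$, the eigenfunction of $H$ on $\{\eta_x\}$ with eigenvalue $E$ is unique up to a scalar, being determined by $\psi(\eta_{x+1})=(1+E/w(x))\psi(\eta_x)$. So it is an eigenfunction of $Q$. Evaluating the eigenvalue at $x\ll0$ and at $x\gg0$ gives $\theta+G_{ca}(E)=\theta+G_{cb}(E)$.
\end{proof}

Let $0<a<c<n$. Lemma~\ref{le:two}(ii), for the vacua $0$ and $a$, gives
\[
G'_{c0}(E)=G'_{n0}(E+w_{c0}-w_{n0}),\qquad G'_{ca}(E)=G'_{na}(E+w_{ca}-w_{na}).
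\]
By Lemma~\ref{le:wall}, the rational function $G'_{n0}$ has the period $w_{c0}-w_{n0}-w_{ca}+w_{na}$. It is not constant, because $Q$ is active on $(n|0)$. Hence the period is zero, and
\[
w_{ca}=w_{c0}+(w_{na}-w_{n0}).
\]
This identity is obvious for $a=0$ or $c=n$. So the process is of type (II).

\subsection{The partially asymmetric case}

Suppose $\kappa>0$, and rescale time so that $\kappa=1$. Take the vacuum $0$. For particles $a_1,\ldots,a_N$ at $x_1<\cdots<x_N$, set
\[
\Gamma=\prod_iw_{0a_i}^{\,x_i-i}\prod_{i<j,\ a_i\ne a_j}w_{a_ia_j}^{1/2}.
\]
Every transition $ab\to ba$ multiplies $\Gamma$ by $w_{ba}$. Therefore $\widehat H=\Gamma^{-1}H\Gamma$ is real symmetric, with all nonzero off-diagonal entries equal to $1$. Also $\widehat Q=\Gamma^{-1}Q\Gamma$ is again a sum of translates of a local matrix.

The new dispersions are $\varepsilon_{a|0}(z/w_{a0})$ and $\lambda_{a|0}(z/w_{a0})$. By Lemma~\ref{le:two}(ii), we may add particle numbers to $\widehat H$ and $\widehat Q$ so that these become $z+z^{-1}$ and $\lambda(z)$ for every species. Here $\lambda$ is not a combination of $1$ and $z+z^{-1}$.

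Let $V=\C^n$ and $W=\{x\in\Z^3\mid x_1<x_2<x_3\}$. On three particles, $\widehat H$ and $\widehat Q$ are commuting bounded operators on $\ell^2(W)\otimes V^{\otimes3}$. Define a real symmetric matrix $U$ on $V\otimes V$ by
\begin{equation}\label{U}
U|aa\rangle=(w_{a0}+w_{0a})|aa\rangle,\qquad
U|ab\rangle=|ba\rangle+U_{ab}|ab\rangle,\qquad U_{ab}=w_{a0}+w_{0b}-w_{ab}\quad(a\ne b).
\end{equation}
A subscript $i=1,2$ indicates the action on the factors $i,i+1$. For a function $\Psi$ on all of $\Z^3$ and $x\in W$,
\begin{equation}\label{contact}
\widehat H\Psi(x)=\sum_{i=1}^3\bigl(\Psi(x+{\bf e}_i)+\Psi(x-{\bf e}_i)\bigr)
+\sum_{i:\,x_{i+1}=x_i+1}\bigl(U_i\Psi(x)-\Psi(x+{\bf e}_i)-\Psi(x-{\bf e}_{i+1})\bigr).
\end{equation}
We call the summands of the second sum the \emph{contact terms}. The $i$th contact terms of two plane waves $A\cdots z^{x_i}z'^{\,x_{i+1}}\cdots$ and $A'\cdots z'^{\,x_i}z^{x_{i+1}}\cdots$ cancel when $A'=\check S_i(z,z')A$, where
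\[
\check S(z,z')=-(1+zz'-zU)^{-1}(1+zz'-z'U).
\]

\begin{proposition}\label{pr:ybe}
The matrix $\check S$ satisfies the Yang--Baxter equation
\begin{equation}\label{ybe}
\check S_2(z_1,z_2)\check S_1(z_1,z_3)\check S_2(z_2,z_3)
=\check S_1(z_2,z_3)\check S_2(z_1,z_3)\check S_1(z_1,z_2).
\end{equation}
\end{proposition}

\begin{proof}
Put $z_j=e^{ik_j}$, $E=\sum_j2\cos k_j$, $\Lambda=\sum_j\lambda(z_j)$ and $v_j=-2\sin k_j$. The functions $1$, $\sin k$ and $\frac{d}{dk}\lambda(e^{ik})$ are linearly independent. So $k\mapsto(z_1z_2z_3,E,\Lambda)$ is an immersion on a dense open set. Choose a small closed ball $\NN$ on which this map is injective and $v_1>v_2>v_3$. The matrices in \eqref{ybe} are smooth on $\NN$, because $z_j+z_i^{-1}$ is not real for $i\ne j$.

\smallskip
\emph{Step 1: wave packets.}
Let $f$ be a smooth $V^{\otimes3}$-valued function supported in $\NN$. For a permutation $\pi=\pi_1\pi_2\pi_3$ and a time $s$, set
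\[
\Phi^\pi_s[f](x)=\int f(k)\,e^{-isE}\,z_{\pi_1}^{x_1}z_{\pi_2}^{x_2}z_{\pi_3}^{x_3}\,dk ,
\]
with $dk$ normalized so that the norm on $\Z^3$ is $\|f\|_2$. For $r\in\R$ put $f_r=e^{-irk_2}f$. The classical positions for $f_r$ are
\[
(y_1,y_2,y_3)=(v_1s,\ v_2s+r,\ v_3s).
\]

We use the following estimate. Let $X\subset\R^3$ and $Y\subset\R^2$ be closed cones such that $(y_{\pi_1},y_{\pi_2},y_{\pi_3})\notin X$ for all $k\in\NN$ and all nonzero $(s,r)\in Y$. By homogeneity, the gradient of the phase is at least a constant times $|x|+|s|+|r|$ for $x\in X$. Integrating by parts, we see that the $\ell^2$ norm of $\Phi^\pi_s[f_r]$ within a bounded distance of $X$ is
\begin{equation}\label{nsp}
O\bigl((1+|s|+|r|)^{-2}\bigr),\qquad(s,r)\in Y .
\end{equation}
In particular, for fixed $f$ and $s\to-\infty$, the packet $\Phi^{123}_s[f]$ concentrates on well separated configurations in $W$, and the other five packets leave $W$. As $s\to+\infty$ the same holds with $321$ in place of $123$.

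\smallskip
\emph{Step 2: independence of the impact parameter $r$.}
By \eqref{contact}, \eqref{nsp} and Duhamel's formula, the limit
\[
\mathcal B(g,f)=\lim_{s\to\infty}\bigl\langle\Phi^{321}_s[g],\,e^{-2is\widehat H}\Phi^{123}_{-s}[f]\bigr\rangle_{W}
\]
exists, and $|\mathcal B(g,f)|\le\|g\|_2\|f\|_2$.

The translation, $\widehat H$, $\widehat Q$ and their adjoints commute with $e^{-2is\widehat H}$. On well separated particles they multiply $f$ by $z_1z_2z_3$, $E$, $\Lambda$ and their complex conjugates. Hence $\mathcal B(g,\phi f)=\mathcal B(\bar\phi g,f)$ for every polynomial $\phi$ in these functions. They separate the points of $\NN$, so by the Stone--Weierstrass theorem the identity holds for every smooth $\phi$. In particular
\begin{equation}\label{impact}
\mathcal B(g_r,f_r)=\mathcal B(g,f)\qquad(r\in\R).
\end{equation}

\smallskip
\emph{Step 3: large $r$.}
For $r>0$, the classical particles pass through the orders $123,132,312,321$. Put
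\[
A_{123}=1,\quad A_{132}=\check S_2(z_2,z_3),\quad A_{312}=\check S_1(z_1,z_3)A_{132},\quad A_{321}=\check S_2(z_1,z_2)A_{312},
\]
and let $\Psi_s=\sum_\pi\Phi_s^\pi[A_\pi f_r]$, summed over these four orders. In $(i\partial_s-\widehat H)\Psi_s$ all contact terms cancel, except those with $i=1$ of the packets $123$ and $321$.

These two terms correspond to the arrangements $y_1=y_2\le y_3$ and $y_3=y_2\le y_1$. Neither occurs for $r\ge0$ and $(s,r)\ne0$. Indeed, $y_1=y_2$ forces $s>0$ and thus $y_3<y_1$, while $y_2=y_3$ forces $s<0$ and thus $y_1<y_3$. By \eqref{nsp}, the norm of $(i\partial_s-\widehat H)\Psi_s$ has integral $O(1/r)$ over $s\in\R$. Duhamel's formula now yields
\[
\mathcal B(g_r,f_r)=\langle g,A_{321}f\rangle+O(1/r),
\]
and $A_{321}$ is the left-hand side of \eqref{ybe}.

For $r<0$ the orders are $123,213,231,321$, and the same argument produces the right-hand side of \eqref{ybe}. By \eqref{impact} the two sides agree on $\NN$. Being rational, they agree identically.
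\end{proof}

In \eqref{ybe}, set $z_1=0$ and $z_2=z$, divide by $z_3$ and let $z_3\to\infty$. This gives
\[
(zU_2-1)\,U_1\,(U_2-z)=(U_1-z)\,U_2\,(zU_1-1).
\]
The coefficient of $z$ is the Hecke relation
\begin{equation}\label{hecke}
U_1U_2U_1-U_1=U_2U_1U_2-U_2 .
\end{equation}
Fix $a\ne b$ in $\{1,\ldots,n\}$. Put $A=w_{a0}+w_{0a}>0$, $x=U_{ab}$ and $y=U_{ba}$. In the basis $|aab\rangle,|aba\rangle,|baa\rangle$,
\[
U_1=\begin{pmatrix}A&0&0\\0&x&1\\0&1&y\end{pmatrix},\qquad
U_2=\begin{pmatrix}x&1&0\\1&y&0\\0&0&A\end{pmatrix}.
\]
The $(1,1)$ and $(1,2)$ entries of \eqref{hecke} give $x^2-Ax+1=0$ and $xy=1$. Thus $\{x,y\}=\{w_{a0},w_{0a}\}$. Interchanging $a$ and $b$, we see that this pair equals $\{v,v^{-1}\}$ for a number $v\ge1$ independent of $a$ and $b$. By \eqref{U}, $w_{ab}+w_{ba}=2A-x-y=v+v^{-1}$. Together with \eqref{kappa}, this shows that every rate is $v$ or $v^{-1}$.

If $v=1$, the process is of type (I). If $v>1$, write $a\succ b$ when $w_{ab}=v$. A cycle $a\succ0\succ b\succ a$ would give $x=2v-v^{-1}>v$, which is impossible. All rates are positive, so \eqref{pos} holds for every labeling, and any species can play the role of $0$. Hence $\succ$ has no cycle of length three and is a total order. The process is of type (I). This proves Theorem~\ref{th:main} for $l=1$.

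\section{General capacity}\label{sec:gen}

Until Section~\ref{ss:several} we take $n=1$ and $2\le l\le\infty$, with vacuum $0$. Let $Q$ be a nontrivial local charge. By Lemma~\ref{le:det} it is active. We write $\varepsilon,\lambda$ for the dispersions, and
\[
Z=z_1\cdots z_N,\qquad E=\sum_i\varepsilon(z_i),\qquad\Lambda=\sum_i\lambda(z_i).
\]
Let $p(m,m')$ and $q(m,m')$ be the rates of a jump to the right and to the left, from a site with $m$ particles onto a site with $m'$ particles. Jumps forbidden by the capacity have rate $0$. We abbreviate
\[
p=p(1,0),\quad q=q(1,0),\quad a=p(1,1),\quad b=q(1,1),\quad c=p(2,0),\quad d=q(2,0).
\]
Then $p,a,c>0$ and $\varepsilon(z)=p(z-1)+q(z^{-1}-1)$. Set
\[
\delta=p+q-a-b,\qquad\gamma=c+d-2p-2q,\qquad t=\frac{ac}{p^2}-1>-1 .
\]

\subsection{Bethe functions and absence of diffraction}

For two variables put $P=z_1z_2$, $\Sigma=z_1+z_2$, and
\begin{gather*}
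u=pP+q,\qquad y=aP+b,\qquad v=cP+d,\qquad D=\Sigma u+\gamma P,\\
K=uD,\qquad J=\delta D+yv,\qquad C=uv,\qquad S(z_1,z_2)=K-z_1J .
\end{gather*}
With $S_{ij}=S(z_i,z_j)$, define a function on all of $\Z^N$ by
\begin{equation}\label{bethe}
\tp(x)=\sum_{\pi}\sgn(\pi)\prod_{i<j}S_{\pi_i\pi_j}\prod_iz_{\pi_i}^{x_i},
\end{equation}
where $\pi$ runs over the permutations of $1,\ldots,N$.

For $N=2$ we have $\tp(0,1)=(z_2-z_1)K$ and $\tp(0,0)=(z_2-z_1)J$. Let $\psi=\tp$ for $x_1<x_2$, and $\psi(x,x)=(z_2-z_1)CP^x$. Then $H\psi=E\psi$. Indeed, the equations at $(0,1)$ and $(0,0)$ reduce to $yC+\delta K=uJ$ and $vK=DC$.

In general, the \emph{Bethe function} $\psi$ is \eqref{bethe} with an extra factor $C/J$, evaluated at $(z_{\pi_i},z_{\pi_{i+1}})$, whenever $x_i=x_{i+1}$ is a doubly occupied site. We use it for $N\le3$, and for larger $N$ only after proving that $C=J$. When the particles form two separated groups, $\psi$ is a linear combination of products of Bethe functions of the two groups.

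\begin{proposition}\label{pr:nodiff}
Let $N\ge3$. Suppose that the Bethe functions of fewer than $N$ particles are eigenfunctions of $H$, and that $(H-E)\psi$ has diameter at most $1$ for $N$ particles. Then, for a dense set of $z\in(\C^\times)^N$, the function $\psi$ becomes an eigenfunction of $H$ in $\FF_Z$ after a change of its values on the configurations of diameter $0$, if there are any.
\end{proposition}

\begin{proof}
We first show by induction that the Bethe functions of fewer than $N$ particles satisfy $Q\psi=\Lambda\psi$. Splitting a configuration of large diameter into two groups, we see from the induction hypothesis that $(Q-\Lambda)\psi$ has finite diameter. It is annihilated by $H-E$, so it vanishes by Lemma~\ref{le:trap} and continuity in $z$. The same splitting shows that $(Q-\Lambda)\psi\in\FF^0_Z$ for $N$ particles.

Fix $Z\notin(-\infty,0]$ and $E$. The charge $Q$ acts on the quotient $\FF_Z^0/(H-E)\FF_Z^0$. For each $z$ with these values of $Z$ and $E$, put $f_z=(H-E)\psi$. Since
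\[
(Q-\Lambda(z))f_z=(H-E)(Q-\Lambda(z))\psi ,
\]
the class of $f_z$ is zero or an eigenvector of $Q$ with eigenvalue $\Lambda(z)$. All the $f_z$ lie in one finite dimensional space. Eigenvectors with distinct eigenvalues are independent, so the class of $f_z$ vanishes unless $\Lambda(z)$ belongs to a finite set.

Because $Q$ is active, $1$, $z\varepsilon'(z)$ and $z\lambda'(z)$ are linearly independent. So $z\mapsto(Z,E,\Lambda)$ is a submersion on a dense open set. It follows that, for a dense set of $z$, we have $f_z=(H-E)\varphi$ with $\varphi\in\FF_Z^0$. By Lemma~\ref{le:trap}, $\varphi$ is supported on diameter $0$, and $\psi-\varphi$ is the required eigenfunction.
\end{proof}

\subsection{Three particles}

\begin{proposition}\label{pr:three}
One has $a=p$, $b=q$, $c=p(1+t)$, $d=q(1+t)$ and $q\,t\,(1-t)=0$.
\end{proposition}

\begin{proof}
Let $F$ be a function of a pair of variables, symmetric in them, and of a third variable $\zeta$. Define
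\[
\LL[F]=\sum(z_j-z_i)S_{ik}S_{jk}F(z_i,z_j;z_k),\qquad
\RR[F]=\sum(z_j-z_i)S_{ki}S_{kj}F(z_i,z_j;z_k),
\]
summed over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. Then $\psi(0,0,1)=\LL[C\zeta]$ and $\psi(0,1,1)=\RR[CP]$. Grouping the terms of \eqref{bethe} in two ways gives
\begin{equation}\label{group}
\tp(0,0,0)=\LL[J]=\RR[J],\quad
\tp(0,0,1)=\LL[J\zeta]=\RR[K],\quad
\tp(0,1,1)=\LL[K\zeta]=\RR[JP].
\end{equation}

On configurations of diameter at least $2$, no bond carries all three particles, so $H\psi=E\psi$ follows from the two-particle equations. Thus Proposition~\ref{pr:nodiff} applies. Let $\chi$ be the corrected value at $(0,0,0)$, with $\chi=0$ if $l=2$. At $(0,0,1)$ and $(0,1,1)$, compare the true jumps across the occupied bond with those of a pair and a single particle that ignore each other. Together with the equation at $(0,0,0)$, this gives
\begin{align}
p(2,1)\,\RR[CP]+q(1,2)\,\chi&=c\,\LL[K\zeta]+q\,\LL[C]+\alpha\,\LL[C\zeta],\label{E1}\\
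q(2,1)\,\LL[C\zeta]+p(1,2)\,Z\chi&=d\,\RR[K]+p\,Z\,\RR[C]+\alpha'\,\RR[CP],\label{E2}\\
\bigl(E+p(3,0)+q(3,0)\bigr)\chi&=p(3,0)\,\LL[C\zeta]+q(3,0)\,Z^{-1}\RR[CP],\label{E3}
\end{align}
where
\[
\alpha=p(2,1)+q(1,2)-c-q,\qquad \alpha'=q(2,1)+p(1,2)-d-p .
\]
Equation \eqref{E3} defines $\chi$ as a rational function of $z$. By density, \eqref{E1} and \eqref{E2} hold identically.

\smallskip
\emph{Step 1: the limit $z_3\to\infty$.}
For $i=1,2$,
\[
S_{i3}=p^2z_i^2z_3^3+O(z_3^2),\qquad S_{3i}=-pz_i(ptz_i+\delta)z_3^3+O(z_3^2).
\]
Hence $\LL[C]$ and $\chi$ are $O(z_3^6)$. The other terms are $O(z_3^7)$. Their coefficients of $z_3^7$, divided by $(z_2-z_1)p^2P^2$, are the following functions of $z_1,z_2$:
\begin{alignat*}{2}
\LL[K\zeta]&:\ acK+p\delta J,&\qquad \RR[K]&:\ p^2J,\\
\LL[C\zeta]&:\ p^2C,& \RR[CP]&:\ pcK,\\
Z\chi&:\ p\,p(3,0)\,PC,& Z\,\RR[C]&:\ (ptz_1+\delta)(ptz_2+\delta)C+pcPJ .
\end{alignat*}
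So \eqref{E1} yields
\[
c\,\bigl(p\,p(2,1)-ac\bigr)K=cp\,\delta J+\alpha p^2C .
\]
Regard $P$ and $\Sigma$ as independent variables. The coefficient of $\Sigma$ gives $(p\,p(2,1)-ac)\,u=p\,\delta^2$. Since $u$ is not constant,
\begin{equation}\label{S1}
\delta=0,\qquad p(2,1)=ac/p,\qquad\alpha=0 .
\end{equation}
Now $J=yv$, and $K$ is the only term in the leading part of \eqref{E2} that involves $\Sigma$. Therefore
\begin{equation}\label{S2}
\alpha'=0,\qquad
yv=u\Bigl(q(2,1)+\Bigl(\frac{p(1,2)\,p(3,0)}{p}-pt^2\Bigr)P\Bigr).
\end{equation}
The coefficient of $P^2$ shows that $p(1,2)\ne0$, so $l\ge3$.

\smallskip
\emph{Step 2: $y=u$.}
By \eqref{S2}, $u$ divides $y$ or $v$. In the first case $y=u$, because $\delta=0$.

In the second case write $v=\vartheta u$ with $\vartheta>0$. Put $\xi=\vartheta(p-a)$ and $\omega=\vartheta(pb-aq)=(p+q)\xi$. From \eqref{S1} and \eqref{S2},
\[
p(2,1)=\vartheta a,\qquad q(2,1)=\vartheta b,\qquad q(1,2)=q+\xi,\qquad p(1,2)=p-\xi .
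\]
Using \eqref{group}, equations \eqref{E1} and \eqref{E2} become
\[
(q+\xi)\chi=\omega\,\RR[vP]+q\,\LL[C],\qquad
(p-\xi)\chi=-\omega\,\LL[v]+p\,\RR[C].
\]
Eliminate $\chi$ and take the homogeneous part of degree $15$ in $z_1,z_2,z_3$. The top part of $S(z_1,z_2)$ is $p^2P^2(z_2-tz_1)$, and that of $J$ is $acP^2$. By \eqref{group} and \eqref{HL} below, $\LL[P^2]$ and $\RR[P^2]$ have the same nonzero part of degree $15$. We obtain
\[
(p-\xi)(\omega+pq)=(q+\xi)p^2,
\]
which simplifies to $(p+q)\xi^2=0$. So $y=u$ in this case too.

\smallskip
\emph{Step 3: the value of $d$.}
We now have $a=p$, $b=q$, $c=p(1+t)$ and $C=J$. From \eqref{S2} we get $q(2,1)=d$, $p(1,2)=p$ and $p(3,0)=p(1+t+t^2)$. Then \eqref{E2} gives $\chi=\tp(0,0,0)$. Dividing $S$ by the symmetric factor $uP$, we may take
\begin{equation}\label{Sred}
S(z_1,z_2)=p(z_2-tz_1)+\gamma+\frac{q}{z_1}+\frac{q-d}{z_2}.
\end{equation}
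Put $X=\tp(0)$, $R_i=\tp({\bf e}_i)$ and $L_i=\tp(-{\bf e}_i)$. Since $S_{12}S_{21}$ is symmetric,
\begin{equation}\label{pair}
p(R_i-tR_{i+1})+\gamma X+(q-d)L_i+qL_{i+1}=0\qquad(i=1,2).
\end{equation}
Equation \eqref{E3} says that
\[
p\bigl(R_1+R_2-(t+t^2)R_3\bigr)+q(L_2+L_3)\in\C X+\C L_1 .
\]
Subtract \eqref{pair} for $i=1$, and $1+t$ times \eqref{pair} for $i=2$. This gives
\begin{equation}\label{Lrel}
(1+t)(q-d)L_2+tqL_3\in\C X+\C L_1 .
\end{equation}

Let primes denote the corresponding two-particle quantities. The coefficients of $z_3^2$ in $X,L_1,L_2,L_3$ are $p^2$ times
\[
(1+t+t^2)X',\qquad(1+t)L_1',\qquad L_2'+t^2L_1',\qquad(t+t^2)L_2' .
\]
Moreover $(X',L_1',L_2')=(z_2-z_1)P^{-2}\,(vP,\ D,\ \Sigma v-D)$. So \eqref{Lrel} implies
\[
(q-d+t^2q)\,\Sigma v\in\C\,vP+\C D .
\]
If $q-d+t^2q\ne0$, this forces $v$ to be proportional to $u$ and $\gamma=0$. But then $c=2p$, $d=2q$ and $t=1$, so $q-d+t^2q=0$ after all. Hence
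\begin{equation}\label{d}
d=(1+t^2)\,q .
\end{equation}

If $q=0$, we are done. If $q>0$, then $q,b,d>0$. The deduction of \eqref{d} from \eqref{E1}--\eqref{E3} used only $p,a,c>0$, so it applies with left and right interchanged. The role of $t$ is then played by $d/q-1=t^2$, and we get $c=(1+t^4)p$. Thus $t=t^4$, so $t\in\{0,1\}$ and $d=q(1+t)$.
\end{proof}

\subsection{Any number of particles}

Let $H^\circ$ be the generator of the process \eqref{intro2} with the parameters $p,q,t$ just found. Proposition~\ref{pr:three} says that $H=H^\circ$ on at most two particles. The Bethe function $\psi$ is now \eqref{bethe} with \eqref{Sred}.

It is an eigenfunction of $H^\circ$ for every $N$. To see this, let $\nabla_i^\pm\psi=\psi(x\pm{\bf e}_i)-\psi(x)$. As in \eqref{pair},
\[
p(\nabla_i^+-t\nabla_{i+1}^+)\psi+q(\nabla_{i+1}^--t\nabla_i^-)\psi=0\qquad\text{when }x_i=x_{i+1}.
\]
For a site holding the particles $1,\ldots,m$, we need
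\[
\sum_{i=1}^m(p\nabla_i^++q\nabla_i^-)\psi=[m]_t\,(p\nabla_m^++q\nabla_1^-)\psi .
\]
This follows from the preceding relations if $q=0$ or $t=0$. If $t=1$, it holds because $S$ is antisymmetric and so $\psi$ is symmetric in $x$.

Let $\psi_j$ be the value of $\psi$ with $N-j$ particles at $0$ and $j$ particles at $1$. The Hall--Littlewood polynomial of a column is the elementary symmetric polynomial $e_j$ \cite[Chap.~III.2]{Mac95}; explicitly,
\begin{equation}\label{HL}
\sum_\pi\sgn(\pi)\prod_{i<i'}(z_{\pi_{i'}}-tz_{\pi_i})\prod_{i>N-j}z_{\pi_i}
=[j]_t!\,[N-j]_t!\;e_j(z)\prod_{i<i'}(z_{i'}-z_i).
\end{equation}
Since $t>-1$, the top homogeneous part of $\psi_j$ is a nonzero multiple of $e_j$ times the Vandermonde product. We count degrees without the latter, so that $\psi_j$ has degree $j$.

\begin{proposition}\label{pr:all}
One has $l=\infty$ and $H=H^\circ$.
\end{proposition}

\begin{proof}
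Let $N\ge3$. Assume that $l\ge N-1$ and that $H=H^\circ$ on fewer than $N$ particles. Then $(H-E)\psi$ has diameter at most $1$, and Proposition~\ref{pr:nodiff} applies. Let $\chi$ be the corrected value at $(0,\ldots,0)$, with $\chi=0$ if $l=N-1$. Comparing the equations for $H$ and $H^\circ$ at $(0,1,\ldots,1)$ gives
\[
p(1,N-1)\,(Z\chi-\psi_{N-1})
=p\,(\psi_N-\psi_{N-1})+\bigl(q\,[N-1]_t-q(N-1,1)\bigr)(\psi_{N-2}-\psi_{N-1}).
\]
The right-hand side has degree $N$, so it is nonzero. Hence $p(1,N-1)\ne0$ and $l\ge N$. Moreover
\[
Z\chi=A_0\psi_N+A_1\psi_{N-1}+A_2\psi_{N-2}
\]
with constants satisfying $A_0+A_1+A_2=1$.

The equation for $H$ at $(1,\ldots,1)$ is
\[
\bigl(E+p(N,0)+q(N,0)\bigr)Z\chi=p(N,0)\,Z\psi_1+q(N,0)\,\psi_{N-1}.
\]
Subtracting $A_0$ times the corresponding equation for $H^\circ$, we find constants $B_1,B_2,B_3$ with
\[
\bigl(E+p(N,0)+q(N,0)\bigr)(A_1\psi_{N-1}+A_2\psi_{N-2})=B_1Z\psi_1+B_2\psi_N+B_3\psi_{N-1}.
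\]
This holds on a dense set, hence identically. The top part of $E$ is $pe_1$. Degree $N+1$ gives $B_1=0$. Degree $N$ gives $A_1=B_2=0$, since $e_1e_{N-1}$ and $e_N$ are independent. Degree $N-1$ then gives $A_2=0$, since $e_1e_{N-2}$ and $e_{N-1}$ are independent for $N\ge3$.

Thus $\chi=\psi_0$, and $(H-H^\circ)\psi=0$. At each configuration of diameter at most $1$, this is a linear relation among $\psi_{j-1},\psi_j,\psi_{j+1}$ for some $0\le j<N$, where $\psi_{-1}=\psi_{N-1}/Z$. These have distinct degrees. So the rates of $H$ and $H^\circ$ agree on $N$ particles, which completes the induction.
\end{proof}

\subsection{Completion of proof of Theorem \ref{th:main}}\label{ss:several}

Proposition~\ref{pr:all} settles the case $n=1$. Let $n\ge2$ and $2\le l<\infty$, and let $Q$ be a local charge. Its restriction to the species $\{0,a\}$ is a local charge of a one-species process of finite capacity $l\ge2$, and is therefore trivial. Hence
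\[
\lambda_{a|0}\in\C+\C\,\varepsilon_{a|0}\qquad(1\le a\le n).
\]
In particular $Q$ moves a single particle by at most one site. By Lemma~\ref{le:det}, the dispersions determine $Q$ up to a multiple of the length of the ring. So the local charges form a space of dimension at most $2n+1$, in which the trivial ones have dimension $n+2$. This completes the proof. \qed

\appendix

\section{Local charges of the models (I)--(III)}\label{app}

The models (I) and (II) come from regular solutions of the Yang--Baxter equation; see \cite[Sec.~3]{C16}. With one spectral parameter fixed, $\check R(u)$ replaces $ab$ by $ba$ with weight $g_{ab}(u)=w_{ab}u+O(u^2)$, and otherwise leaves it unchanged. The Taylor coefficients of $\log(T(0)^{-1}T(u))$, where $T(u)$ is the transfer matrix, are local charges. On one particle of species $a$, the operator $T(0)^{-1}T(u)$ is a sweep of these exchanges, with symbol
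\[
\frac{1-g_{a0}-g_{0a}+g_{0a}z^{-1}}{1-g_{a0}z}.
\]
So the $k$th charge has a dispersion with leading term $w_{a0}^kz^k/k$, and the charges are independent.

For (III) with $q=0$, the $t$-boson process of \cite{SW98}, consider the parallel update $T(u)$ in which a site with $m$ particles sends $j$ of them to the right with weight
\[
u^j\,\frac{[m]_t!}{[j]_t!\,[m-j]_t!}\prod_{i=0}^{m-j-1}(1-ut^i).
\]
These are limits of the commuting transfer matrices of \cite{Po13,KMMO16}. The commutativity is a polynomial identity in $t$. One has $T(0)=1$ and $T'(0)=H/p$. The Taylor coefficients of $\log T(u)$ are local charges, and their dispersions are the coefficients of $\log(1+u(z-1))$.

For (III) with $t=1$ the particles are independent, and the generator of independent walks with any finite range kernel is a local charge.

For (III) with $t=0$, the occupation numbers are the gaps between consecutive particles of an ASEP. Take a charge of the ASEP whose density vanishes on the empty window, and assign each window to its leftmost particle. The windows assigned to one particle involve a bounded number of consecutive gaps, so we obtain a local charge of the gap process. The gaps determine the configuration up to rotation, so linear independence is preserved.

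\end{document}
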